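\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Participation and welfare in strategy-proof allocation:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When agents have outside options, strategy-proofness ties welfare to participation. Zhang's theorem says that, on suitable preference domains, stochastic dominance and participation probabilities rank individually rational and strategy-proof mechanisms in the same way. We prove each direction by one chain of inequalities taken straight from the definitions. The proof does without the invariance property on which the original rests, uses half as many incentive constraints, and needs only one of the two mechanisms to be individually rational. It also works under a weaker domain condition, which we show to be necessary in the object assignment model.
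\end{abstract}

\section{Introduction}

In most allocation problems an agent can walk away: a family can turn down a public school, and an applicant can refuse a dormitory room. A strategy-proof mechanism must then elicit both how the agent ranks the alternatives and which of them he would accept. This has a strong consequence. \citet[Theorem 1]{zhang} proves that, under two assumptions on preferences, one individually rational (IR) and strategy-proof mechanism stochastically dominates another exactly when it always gives each agent a weakly higher probability of participating.\footnote{Our references to Zhang's statements and proofs are to the arXiv version.} This paper gives a simpler proof of that theorem.

Zhang's proof has three stages. A pair of opposite incentive constraints first yields \emph{contraction-invariance}: the probability of an upper contour set does not change when the agent declares everything below that set unacceptable. Together with IR, this gives an identity that recovers welfare from participation probabilities. The identity is then applied to both mechanisms in an argument by contradiction.

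Our observation is that two mechanisms can be compared without recovering the welfare under either. Take an upper contour set $U$, and a report that accepts $U$ and nothing else. For the mechanism with less participation, we only need the participation probability at this report to be an \emph{upper} bound on the truthful probability of $U$. For the other mechanism, we only need it to be a \emph{lower} bound. Each bound follows from a single incentive constraint. The original proof is already short, so we list what is gained.
\begin{itemize}
\item There is no intermediate result. Contraction-invariance, the recovery identity and the contradiction are replaced by the chain \eqref{chain}.
\item Less is assumed. For each $U$ we use two incentive constraints instead of four, and IR of one mechanism instead of both.
\item Nothing more can be removed from the hypotheses used. The chain appeals once to each of four hypotheses on the mechanisms, and each is indispensable (Example \ref{ex:four}). In the object assignment model, the theorem fails on every domain that lacks one of the reports the chain calls for (Proposition \ref{prop:domain}).
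\end{itemize}

Section \ref{sec:model} gives the definitions, and Section \ref{sec:main} the theorem and its complete proof. Section \ref{sec:app} treats the object assignment model, and Section \ref{sec:conclusion} concludes. The appendix serves only Proposition \ref{prop:domain}; the proof of the theorem does not depend on it.

\paragraph{Related literature.} The model and the deterministic case of the theorem are due to \citet{am}. \citet{erdil} shows for random assignment that a strategy-proof improvement must assign more objects. Raising the outside option in an agent's report is the common device of these papers and of \citet{apr}, and the particular report we use is Zhang's contraction. We claim no novelty for it. For deterministic mechanisms our chain reduces to the reasoning behind Alva and Manjunath's theorem. What we add is that this one-sided reasoning handles lotteries too, once it is applied to one upper contour set at a time.

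Invariance remains a standard tool for random mechanisms; see, for instance, \citet[Lemma 2]{cp}. On the domain where all objects are acceptable, those authors find a strategy-proof improvement of random serial dictatorship that leaves participation probabilities unchanged. Proposition \ref{prop:domain} imposes none of their efficiency or fairness axioms, but it identifies all domains on which participation fails to determine welfare.

\section{Model}\label{sec:model}

We use the model of \citet{zhang}. The set of agents $I$ and the set of allocations $\A$ are finite. Agent $i$ \emph{participates} in the allocations in a subset $\A_i\subseteq\A$, and receives his outside option $o_i^*$ in the rest. His preference $\succsim_i$ is a complete and transitive relation on $\A_i\cup\{o_i^*\}$, extended to $\A$ by identifying each member of $\A\setminus\A_i$ with $o_i^*$. It belongs to a nonempty domain $\R_i$, and $\R=\times_{i\in I}\R_i$ is the set of profiles. The \emph{upper contour set} of $a\in\A$ is $\A(\succsim_i,a)=\{b\in\A:b\succsim_i a\}$.

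The theorem refers to the following two assumptions.

\begin{assumption}[No indifference with outside option (NI)]
There are no $i$, ${\succsim_i}\in\R_i$ and $a\in\A_i$ with $a\sim_i o_i^*$.
\end{assumption}

\begin{assumption}[Richness]
Whenever ${\succsim_i}\in\R_i$ and $a,b\in\A_i$ satisfy $a\succ_i b\succsim_i o_i^*$, some ${\succsim_i'}\in\R_i$ satisfies, for all $c\in\A_i$,
\[
c\succsim_i a\implies c\succsim_i' a
\qquad\text{and}\qquad
a\succ_i c\implies a\succ_i' o_i^*\succ_i' c.
\]
\end{assumption}

\subsection{Random allocation}

A \emph{random allocation} is a distribution $p\in\Delta(\A)$, and $p[B]$ is the probability of $B\subseteq\A$. Agent $i$'s \emph{participation size} is $p[\A_i]$. At a given profile, $p$ is \emph{IR} if $p[\{a\in\A:a\succsim_i o_i^*\}]=1$ for each $i$.

\begin{definition}
At a given profile, $q$ \textbf{weakly stochastically dominates} $p$ if $p[U]\le q[U]$ for each $i$ and each upper contour set $U$ of $\succsim_i$. It \textbf{weakly size dominates} $p$ if $p[\A_i]\le q[\A_i]$ for each $i$.
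\end{definition}

\subsection{Mechanism}

A \emph{mechanism} is a map $\psi:\R\to\Delta(\A)$. IR and the two dominance relations apply to mechanisms when they hold at every profile. Dominance is \emph{strict} if the reverse weak dominance fails. Mutual weak stochastic dominance is called \emph{welfare-equivalence}, and mutual weak size dominance is called \emph{size-equivalence}.

\begin{definition}
A mechanism $\psi$ is \textbf{strategy-proof} if
\[
\psi(\succsim_i',\succsim_{-i})[U]\le\psi(\succsim_i,\succsim_{-i})[U]
\]
for each $i$, each profile $(\succsim_i,\succsim_{-i})$, each ${\succsim_i'}\in\R_i$, and each upper contour set $U$ of $\succsim_i$.
\end{definition}

\section{Main results}\label{sec:main}

\begin{theorem}[\citealp{zhang}]\label{thm}
Suppose the mechanisms $\varphi$ and $\psi$ are IR and strategy-proof.
\begin{enumerate}
\item If NI holds and $\psi$ weakly stochastically dominates $\varphi$, then $\psi$ weakly size dominates $\varphi$.
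\item If Richness holds and $\psi$ weakly size dominates $\varphi$, then $\psi$ weakly stochastically dominates $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a profile and an agent $i$, and omit $\succsim_{-i}$ from the notation.

\emph{Part 1.} The set $S=\{a\in\A_i:a\succ_i o_i^*\}$ is empty or an upper contour set of $\succsim_i$. By NI and IR of $\varphi$, and then by stochastic dominance,
\[
\varphi(\succsim_i)[\A_i]=\varphi(\succsim_i)[S]\le\psi(\succsim_i)[S]\le\psi(\succsim_i)[\A_i].
\]

\emph{Part 2.} Let $U=\A(\succsim_i,a)$. We may assume $a\succ_i o_i^*$, since otherwise IR gives $\psi(\succsim_i)[U]=1$. Choose ${\succsim_i'}\in\R_i$ that ranks $U$ strictly above $o_i^*$ and $\A_i\setminus U$ strictly below it: either $\succsim_i$ does so already, or Richness at $a$ supplies one. Then $U$ is an upper contour set of both preferences, and
\begin{equation}\label{chain}
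\begin{aligned}
\varphi(\succsim_i)[U]
&\le\varphi(\succsim_i')[U] &&\text{(strategy-proofness of $\varphi$ at $\succsim_i'$)}\\
&\le\varphi(\succsim_i')[\A_i] &&\text{($U\subseteq\A_i$)}\\
&\le\psi(\succsim_i')[\A_i] &&\text{(size dominance)}\\
&=\psi(\succsim_i')[U] &&\text{(IR of $\psi$)}\\
&\le\psi(\succsim_i)[U] &&\text{(strategy-proofness of $\psi$ at $\succsim_i$)},
\end{aligned}
\end{equation}
as required.
\end{proof}

Under both assumptions the two weak relations coincide, and hence so do their asymmetric and symmetric parts. This gives the remaining forms of Zhang's result.

\begin{corollary}
Assume NI and Richness. Among IR and strategy-proof mechanisms, strict stochastic dominance coincides with strict size dominance, and welfare-equivalence coincides with size-equivalence.
\end{corollary}

The chain proves more than was stated, because it uses neither IR of $\varphi$ nor the way $\succsim_i'$ orders $U$. Call $\A(\succsim_i,a)$ a \emph{top set} of $\succsim_i$ if $a\succ_i o_i^*$. Say that a preference of $i$ \emph{separates} $U\subseteq\A_i$ if it ranks $U$ strictly above $o_i^*$ and $\A_i\setminus U$ strictly below it.

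\begin{assumption}[Separation]
For each $i$, each top set of a preference in $\R_i$ is separated by some preference in $\R_i$.
\end{assumption}

This is all that the proof took from Richness, so we have also proved the following.

\begin{corollary}\label{cor:sep}
Assume Separation. If $\varphi$ and $\psi$ are strategy-proof, $\psi$ is IR, and $\psi$ weakly size dominates $\varphi$, then $\psi$ weakly stochastically dominates $\varphi$.
\end{corollary}

Four hypotheses on the mechanisms appear in \eqref{chain}, once each. The next example shows that every proof has to use all four.

\begin{example}\label{ex:four}
There is one agent, $\A=\{x,y,o^*\}$, and he participates in $x$ and $y$. His domain consists of $x\succ y\succ o^*$ and $x\succ' o^*\succ' y$, so NI and Richness hold. We write a mechanism as the pair of its outcomes at $\succsim$ and $\succsim'$.
\begin{center}
\begin{tabular}{ccl}
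$\varphi$ & $\psi$ & Only hypothesis of Part 2 that fails\\\hline
$(x,o^*)$ & $(y,o^*)$ & strategy-proofness of $\varphi$\\
$(x,x)$ & $(y,o^*)$ & size dominance\\
$(x,x)$ & $(y,y)$ & IR of $\psi$\\
$(x,x)$ & $(y,x)$ & strategy-proofness of $\psi$
\end{tabular}
\end{center}
In every row $\varphi(\succsim)=x\succ y=\psi(\succsim)$, so the conclusion fails as well.
\end{example}

Zhang notes two extensions of the theorem. Our proof applies to them too.

\begin{remark}[Truncation-invariant mechanisms]
The \emph{truncation} of $\succsim_i$ at $a\succ_i o_i^*$ places $o_i^*$ immediately below the indifference class of $a$ and keeps the order on $\A_i$. Suppose that the domains contain all truncations. Instead of strategy-proofness, suppose that in both mechanisms truncating at $a$ leaves the probability of $\A(\succsim_i,a)$ unchanged. Take $\succsim_i'$ to be the truncation. The first and last steps of \eqref{chain} then hold by assumption, and the rest of the proof is unaffected.
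\end{remark}

\begin{remark}[Infinitely many allocations]
Let $\A$ be a measurable space in which each $\A_i$ and all weak and strict upper contour sets are measurable. Part 2 needs no change, since the report we chose satisfies $U=\A(\succsim_i',a)$. Part 1, like Zhang's proof, applies stochastic dominance to the strict upper contour set $S$. This is valid if the definition of dominance covers such sets. It is also valid, by continuity of measure, if $S$ is a countable union of upper contour sets, as it is for any preference with a utility representation.\footnote{Some such proviso is needed for Part 1 to be true. Take one agent with one possible preference. He participates in allocations indexed by the countable ordinals, prefers smaller ordinals, and ranks last a further allocation $o^*$ in which he does not participate. Let $p$ give probability zero to countable sets and one to co-countable sets. Then $p$ and the point mass at $o^*$ agree on every weak upper contour set, but their participation sizes are one and zero.}
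\end{remark}

\section{Application to the object assignment model}\label{sec:app}

Let $O$ be a finite set of objects, each with at least one copy. An allocation gives each agent one object or the outside option $\emptyset$, within the available supplies. An agent participates if he receives an object, and he cares only about what he receives. Each $\R_i$ is thus an arbitrary nonempty set of weak orders on $O\cup\{\emptyset\}$, and top sets can be viewed as subsets of $O$. Here the condition used by our proof is exactly the one the result requires.

\begin{proposition}\label{prop:domain}
In the object assignment model, the following are equivalent.
\begin{enumerate}
\item Separation holds.
\item Among IR and strategy-proof mechanisms, weak size dominance implies weak stochastic dominance.
\item Among IR and strategy-proof mechanisms, size-equivalence implies welfare-equivalence.
\end{enumerate}
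\end{proposition}

\begin{proof}
Corollary \ref{cor:sep} gives $1\Rightarrow2$, and applying 2 in both directions gives 3. Appendix \ref{app} proves $3\Rightarrow1$.
\end{proof}

\begin{example}
Take one agent and $O=\{x,y,z\}$. We describe a strict preference by listing the objects ranked above $\emptyset$, best first; the order of the others is fixed arbitrarily. The domain $\{xyz,\,yx,\,x,\,y\}$ satisfies Separation. It violates Richness, which would require the list $xy$. So Corollary \ref{cor:sep} covers domains that Theorem \ref{thm} does not.

The richness condition of \citet{am} is weaker still. For objects $a\succ b\succsim\emptyset$, it asks only for a report with $a\succ'\emptyset\succ'b$ under which each object $c\succsim'\emptyset$ satisfies $c\succ b$. The domain $\{xyz,\,x,\,y\}$ meets this condition, but none of its members separates $\{x,y\}$. By Proposition \ref{prop:domain}, their condition is not enough for random mechanisms.
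\end{example}

\section{Conclusion}\label{sec:conclusion}

More participation implies higher welfare because of two incentive constraints. In the mechanism with less participation, an agent who accepts only $U$ must not gain by claiming to accept more. In the other mechanism, an agent who accepts more must not gain by claiming to accept only $U$. IR and one comparison of participation sizes join these constraints, for lotteries just as for deterministic allocations.

\appendix

\section{Proof of Proposition \ref{prop:domain}}\label{app}

Suppose $U\subseteq O$ is a top set of some preference in $\R_i$, and no preference in $\R_i$ separates $U$. We construct IR and strategy-proof mechanisms $\varphi$ and $\psi$ that are size-equivalent but not welfare-equivalent. The first lets $i$ choose from a random menu, a familiar way to obtain strict incentives (compare \citealp{gibbard}). The second is a small perturbation of the first.

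Both mechanisms leave all other agents unassigned and ignore their reports. Each is therefore given by a lottery on $O\cup\{\emptyset\}$ for every ${\succsim}\in\R_i$. Given IR, incentives need to be checked only at top sets, because all other upper contour sets have probability one under truth-telling. Let $\varepsilon=2^{-|O|-1}$, and let $g(V)=1-2^{-|V|}$ for nonempty $V\subseteq O$.

\medskip
\textbf{Step one: the mechanism $\varphi$.} Draw a menu $M$ uniformly from the subsets of $O$. Give $i$ an object drawn uniformly from the best members of $\{x\in M:x\succ\emptyset\}$, or nothing if that set is empty. This mechanism is IR. Each $x\succ\emptyset$ has probability at least $2\varepsilon$, from the menu $\{x\}$. For nonempty $V\subseteq O$ we claim that
\begin{equation}\label{gap}
\begin{aligned}
\varphi(\succsim)[V]&=g(V) &&\text{if $V$ is a top set of $\succsim$},\\
\varphi(\succsim)[V]&\le g(V)-\varepsilon &&\text{otherwise.}
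\end{aligned}
\end{equation}
Agent $i$ can receive a member of $V$ only when $M$ meets $V$, an event of probability $g(V)$. If $V$ is a top set, he always does so in that event. If not, let $x$ be a worst member of $V$. Either $\emptyset\succsim x$, and he receives nothing from the menu $\{x\}$; or $x\succ\emptyset$ and some $y\in O\setminus V$ satisfies $y\succsim x$, and he receives $y$ with probability at least $1/2$ from the menu $\{x,y\}$. Each menu has probability $2\varepsilon$, so \eqref{gap} follows. In particular, $\varphi$ is strategy-proof.

\medskip
\textbf{Step two: the mechanism $\psi$.} If $U$ is not a top set of $\succsim$, let $\psi(\succsim)=\varphi(\succsim)$. If it is, let $x$ be a worst member of $U$ and $y$ a best member of $O\setminus U$. Because $\succsim$ does not separate $U$, such a $y$ exists and $y\succsim\emptyset$. Obtain $\psi(\succsim)$ from $\varphi(\succsim)$ by moving probability $\varepsilon$ from $x$ to $y$.

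Then $\psi$ is IR and size-equivalent to $\varphi$. The two are not welfare-equivalent, because they give $U$ different probabilities at a preference that has $U$ as a top set.

\medskip
\textbf{Step three: $\psi$ is strategy-proof.} Let $h(U)=g(U)-\varepsilon$, and let $h(V)=g(V)$ for $V\ne U$. It suffices to show that $\psi(\succsim)[V]\le h(V)$ for every report $\succsim$ and every nonempty $V\subseteq O$, with equality when $V$ is a top set of $\succsim$.

If $U$ is not a top set of $\succsim$, this follows at once from \eqref{gap}. If it is, then $U$ has probability $h(U)$ by construction. A top set smaller than $U$ contains neither $x$ nor $y$, and a larger one contains both, so every other top set $V$ keeps probability $g(V)=h(V)$. A set $V$ that is not a top set gains at most $\varepsilon$, so by \eqref{gap} its probability is at most $g(V)=h(V)$. \qed

\end{document}
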